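\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact self-trapping threshold of a one-dimensional Bose gas in a box with a weak link:
from the two-mode regime to sound-dominated transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a population imbalance survives between the two halves of a one-dimensional condensate in a box, keeping all phonon modes and the full nonlinearity of the weak link. For a box much longer than the healing length, the Gross-Pitaevskii equation reduces to an integrable delay equation. From its conserved spectrum we derive an explicit necessary and sufficient condition for self-trapping, for any link strength and initial phase. The threshold interpolates between the two-mode criterion and a critical-current criterion. Above it the mean imbalance sets in logarithmically and takes exactly known values on a sequence of curves. We also locate the self-trapping resonances that follow a sudden opening of the link and obtain their widths.
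\end{abstract}

\maketitle

\section{Introduction}
A weak link between two superfluids carries a current that is periodic in their phase difference~\cite{Josephson}. A chemical potential difference makes this phase run, so that the current can average to zero without levelling the populations. In an atomic Bose-Josephson junction this is known as self-trapping (ST). It was predicted with a two-mode model~\cite{Smerzi,Raghavan} and observed in a double well~\cite{Albiez}. In that model the junction is a pendulum, and energy conservation alone fixes the threshold.

Extended reservoirs also store energy in sound, and the energy then no longer decides whether the phase runs. Lowering the barrier turns Josephson oscillations into hydrodynamic ones~\cite{LeBlanc}, the alternating current can resonate with phonons~\cite{Bidasyuk}, and in three dimensions a dissipative regime appears~\cite{Xhani}. Two one-dimensional (1D) gases joined end to end are described at low energy by a boundary sine-Gordon model, whose phonons have been treated as a bath for the Josephson mode~\cite{Polo,Binanti,Furutani}. In a box, however, the emitted sound returns to the link.

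Saha and Dubessy mapped the regimes of this box geometry by integrating the Gross-Pitaevskii equation (GPE) numerically~\cite{Saha}. Their ST boundary follows the two-mode prediction very closely and ends near the barrier height at which the two-mode frequency reaches the sound frequency. They also found ST resonances after a barrier ramp and explained them qualitatively with two modes. A recent numerical study treats many-body effects for small atom numbers~\cite{Saha26}. To our knowledge, no analytical ST criterion is available that includes the returning sound.

In this work we obtain such a criterion, Eq.~\eqref{qc}, and prove that it is exact in the limit of a long box, at any ratio of the Josephson and sound frequencies. We build on several known ideas. The boundary sine-Gordon model is integrable~\cite{Sklyanin,Fendley,Caux}, and B\"acklund transformations preserve monodromy spectra (see, e.g., Ref.~\cite{Bor}). Rotation numbers are harmonic conjugates of Lyapunov exponents~\cite{Johnson}, and the mean winding of finite-gap sine-Gordon fields is a signed sum over real spectral bands~\cite{Grinevich}. The new steps are to find when the spectrum of the quenched gas has such a band, and to show that the phase then always runs.

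Section~\ref{sec:model} introduces the model. Section~\ref{sec:regimes} gives the phase diagram for a static barrier, and Sec.~\ref{sec:quench} treats a barrier quench. The proofs are in the appendices.

\section{\label{sec:model}Model and initial state}
We consider bosons of mass $m$ in a hard-wall box of length $L$, with bulk density $n_0$ and speed of sound $c$. We measure lengths in units of $L$, times in $L/c$, energies in $mc^2$ and densities in $n_0$. The GPE on $|x|<1/2$ reads
\begin{equation}
i\epsilon\psi_t=-\frac{\epsilon^2}{2}\psi_{xx}+\left(V+|\psi|^2-1\right)\psi,
\label{gpe}
\end{equation}
where $V(x)$ is an even barrier and $\epsilon=\hbar/(mcL)=\sqrt2\,\xi/L$, with $\xi$ the healing length. We study the limit $\epsilon\to0$.

The barrier enters through the ground state $\psi_0$, with $0<\psi_0\le1$. We assume that it is narrow and opaque in the following sense. There is a width $d=o(\epsilon^{2/3})$ such that $\psi_0$ is nondecreasing on $[0,d]$, tends to $1$ uniformly on $[d,a]$ for each $a<1/2$, and
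\begin{equation}
\int_{-d}^{d}\frac{dx}{\psi_0^2}\longrightarrow\frac1\beta,\qquad 0<\beta<\infty .
\label{beta}
\end{equation}
Its shape is otherwise arbitrary. An example is $V=\delta(x)/(2\beta)$, for which $\psi_0\simeq\tanh(|x|/\epsilon+2\beta\epsilon)$ away from the walls. The critical current of the link is $I_c=\epsilon\beta n_0c$.

The gas starts with an imbalance $z_0=\epsilon q$, $q\ge0$, in favor of the right reservoir. Each half has uniform density and phase, and the left phase exceeds the right one by $\theta_0$. Releasing the ground state of a potential step, as in Ref.~\cite{Saha}, gives $\theta_0=0$.

In Appendix~\ref{app:limit} we prove that the imbalance $z=(N_R-N_L)/N$ satisfies $z(t)/\epsilon\to Z(t)$, uniformly on bounded time intervals. The limit $Z$ and the phase drop $\theta$ across the link follow from one sound-wave profile $F$:
\begin{subequations}
\label{delay}
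\begin{gather}
Z=F(t)-F(t-1),\quad\theta=F(t)+F(t-1),\\
\dot Z=-2\beta\sin\theta\qquad(t>0),\\
F(t)=\theta_0/2+q\,(t+1/2)\qquad(-1\le t\le0).
\end{gather}
\end{subequations}
This is the classical form of the model of Ref.~\cite{Polo}. The delay is the round trip between the link and a wall. On each unit interval $F$ solves an ordinary differential equation, so the solution is unique and global. It conserves
\begin{equation}
E=\int_{t-1}^t\dot F^2\,ds+2\beta(1-\cos\theta).
\label{energy}
\end{equation}

Small oscillations obey $\omega\tan(\omega/2)=2\beta$. As $\beta$ grows, the lowest frequency goes from the two-mode value $2\sqrt\beta$ to the sound frequency $\pi$. The parameter $\beta$ therefore spans the whole crossover between these two regimes.

\section{\label{sec:regimes}Dynamical regimes beyond two modes}
We characterize ST by the mean imbalance
\begin{equation}
\bar Z=\lim_{t\to\infty}\frac1t\int_0^tZ\,ds
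=\lim_{t\to\infty}\frac{F(t)}t=\lim_{t\to\infty}\frac{\theta(t)}{2t}.
\label{mean}
\end{equation}
The three limits are equivalent because $F$ varies by at most $\sqrt E$ in a unit time. The two-mode model replaces the delay by $\dot\theta=2Z$, and predicts ST for $q^2>2\beta(1+\cos\theta_0)$.

The exact answer involves the Kronig-Penney function
\begin{equation}
D(\lambda)=\cos\sqrt\lambda+\beta\cos\theta_0\,\frac{\sin\sqrt\lambda}{\sqrt\lambda},
\label{D}
\end{equation}
where $\lambda$ may be negative. Let $\lambda_1<\lambda_2<\dots$ be its zeros, let $q_n=\sqrt{\beta^2+\lambda_n}$, and define
\begin{equation}
\boxed{\;q_c^2=\min_{\lambda\in\mathbb R,\ |D(\lambda)|<1}
\left[\lambda+\frac{\beta^2}{1-D(\lambda)^2}\right].\;}
\label{qc}
\end{equation}
This number satisfies $\beta|\sin\theta_0|\le q_c<q_1$. Our main result is that, for all $\beta>0$, $q\ge0$ and $\theta_0$, the limit \eqref{mean} exists and has the following properties.

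(i) For $q<q_c$ the phase $\theta(t)$ is bounded for all times, and $\bar Z=0$. At $q=q_c$ we still have $\bar Z=0$.

(ii) For every $q>q_c$ the gas is self-trapped: $\bar Z>0$.

(iii) As $q$ decreases to $q_c$, the product $\bar Z\,|\ln(q-q_c)|$ stays between two positive constants.

(iv) For $q=q_n$ the imbalance has period $2$ and $\bar Z=(n-\frac12)\pi$. For $q_n<q<q_{n+1}$ we have $|\bar Z-n\pi|\le\pi/2$. For all $q\ge\beta$,
\begin{equation}
\left|\bar Z-\sqrt{q^2-\beta^2}\right|\le\frac{3\pi}2 .
\label{sqrt}
\end{equation}

The mechanism is a family of conservation laws. Equation~\eqref{delay} preserves the eigenvalues of a $2\times2$ matrix that depends on a parameter $\kappa$. They are $\Lambda_\pm=\kappa D\pm\sqrt R$, where $D=D(q^2-\kappa^2)$ and
\begin{equation}
R(\kappa)=\beta^2-\kappa^2\left(1-D^2\right).
\label{R}
\end{equation}
If $R>0$ for all real $\kappa$, the real eigendirections prevent the phase from winding (Appendix~\ref{app:lax}). At $q=q_c$ a band with $R<0$ opens, and it carries a strictly positive winding (Appendix~\ref{app:band}). Property (iv) has an elementary proof, given in Appendix~\ref{app:steps}.

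\begin{table}[b]
\caption{\label{tab}Squared threshold in four limits, derived in Appendix~\ref{app:asym}. Here $\kappa_*\tanh\kappa_*=\beta$, and the last line is the leading order in $\theta_0-\pi$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Limit & Two modes & Eq.~\eqref{qc}\\
\colrule
$\beta\ll1$, $\theta_0=0$ & $4\beta$ & $4\beta+\frac{4}{45}\beta^3+O(\beta^4)$\\
$\beta\gg1$, $\cos\theta_0>0$ & $4\beta\cos^2\frac{\theta_0}2$ & $\beta^2+\pi^2+o(1)$\\
$\beta\gg1$, $\cos\theta_0<0$ & $4\beta\cos^2\frac{\theta_0}2$ & $\beta^2\sin^2\theta_0+o(1)$\\
$\theta_0\to\pi$ & $\beta(\theta_0-\pi)^2$ & $\kappa_*^2(\theta_0-\pi)^2$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares Eq.~\eqref{qc} with the two-mode criterion. For a high barrier,
\begin{align}
q_c^2={}&2\beta(1+\cos\theta_0)+\frac{\beta^2}3\sin^2\theta_0\nonumber\\
&+\frac{\beta^3}{45}\left(3-\cos^2\theta_0+2\cos^3\theta_0\right)+O(\beta^4).
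\label{small}
\end{align}
The first phonon correction vanishes at $\theta_0=0$, where $q_c\simeq2\sqrt\beta\,(1+\beta^2/90)$. This accounts for the accuracy of the two-mode boundary in Ref.~\cite{Saha}. That work has $\epsilon\simeq1/141$ and reports a transition at $z_0=0.010$, which corresponds to $q\simeq1.4$ and $\beta\simeq0.5$. The phonons then move the threshold by about $0.3\%$, although they lower the oscillation frequency by about $\beta/6\simeq8\%$.

For $\beta\gg1$ the two-mode criterion has the wrong scaling. At $\theta_0=0$ the threshold becomes $q_c\simeq\beta$, or $z_0n_0c\simeq I_c$: the acoustic current released by the density step must exceed the critical current. In the wide range $2\sqrt\beta<q<q_c$ the gas has enough energy to pass the maximum of the Josephson potential, yet its phase stays bounded.

Property (ii) shows that no phonon resonance~\cite{Bidasyuk} removes the mean imbalance, at any $q$ above threshold. By Eq.~\eqref{sqrt}, the mean follows the square-root law of a resistively shunted junction~\cite{Barone} up to a bounded error, even though all the sound is reflected back.

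The order of limits matters: we take $\epsilon\to0$ before $t\to\infty$. At finite $\epsilon$, dispersion and steepening eventually deform the sound waves, and Ref.~\cite{Saha} estimates a dephasing time of $1/z_0$ round trips. The damped shock-wave and soliton regimes found there are outside our analysis. The end of the ST region reported there corresponds to $2\sqrt\beta\simeq\pi$. Since Eq.~\eqref{qc} is finite for every $\beta$, this end point does not survive the long-box limit.

\section{\label{sec:quench}Self-trapping after a barrier quench}
We now keep the link closed ($\beta=0$) for a time $\tau$ after the potential step is removed, and then open it suddenly. This idealizes the ramp of Ref.~\cite{Saha}. While the link is closed, Eq.~\eqref{delay} gives $\dot F=q$. The state at the opening is therefore the one studied above, with $\theta_0=2q\tau$, and ST occurs if and only if
\begin{equation}
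q>q_c(\beta,\theta_0=2q\tau).
\label{quench}
\end{equation}

The threshold increases strictly with $\cos\theta_0$ and vanishes at $\theta_0=\pi$ (Appendix~\ref{app:asym}). Hence, for every link strength, an open ST window surrounds each of the imbalances
\begin{equation}
q^{(k)}=\frac{(2k-1)\pi}{2\tau},\qquad k=1,2,\dots
\end{equation}
This sharpens the resonance condition $\theta_0=n\pi$ of Ref.~\cite{Saha}. Only odd $n$ give resonances, since even $n$ maximize the threshold.

The phonons leave these positions unchanged but modify the widths. Near a resonance $q_c\simeq\kappa_*|\theta_0-(2k-1)\pi|$, where $\kappa_*\tanh\kappa_*=\beta$. For large $\tau$ at fixed $k$ and $\beta$, the full width is thus
\begin{equation}
\Delta q\simeq\frac{q^{(k)}}{\kappa_*\tau}.
\end{equation}
The two-mode model has $\sqrt\beta$ in place of $\kappa_*$. For $\beta\gg1$ it overestimates the width by a factor $\sqrt\beta$.

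\section{Conclusion}
We have derived the exact boundary between oscillation and self-trapping for a 1D condensate in a long box, across the crossover from Josephson to acoustic dynamics. It requires only the minimization of an elementary function of one variable. It explains why the two-mode threshold is accurate at zero initial phase, and replaces it where it fails. The dependence on the initial phase, which the delayed quench controls, offers a direct experimental test.

It remains open how long these regimes persist at finite $\xi/L$, where dispersion and the bulk nonlinearity perturb the conserved spectrum, and how they are affected by fluctuations beyond mean field.

\appendix

\section{\label{app:limit}Long-box limit of the GPE}
Following the splitting of Ref.~\cite{Lassoued}, set $\psi=\psi_0u$, $\rho=\psi_0^2(|u|^2-1)/\epsilon$ and $j=\psi_0^2\im(\bar uu_x)$. Equation~\eqref{gpe} becomes
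\begin{equation}
i\psi_0^2u_t=-\frac\epsilon2(\psi_0^2u_x)_x+\psi_0^2\rho u .
\label{u}
\end{equation}
It implies $\rho_t+j_x=0$ and conserves $H=\frac12\int(\psi_0^2|u_x|^2+\rho^2)\,dx$.

Our precise assumptions at $t=0$ are that $H$ is bounded as $\epsilon\to0$, that $\rho\to q\sgn x$ weakly in $L^2$, and that $u\to e^{-i\theta_0\sgn(x)/2}$ for $x\ne0$. The ground state in the step $-\epsilon q\sgn x$ satisfies them with $\theta_0=0$. Indeed, it has $u>0$ and minimizes $H-q\int\rho\sgn x\,dx$ at fixed atom number. Comparison with $u=1$ gives $H\le2q^2$, and the Euler-Lagrange equation then gives the limit of $\rho$.

Below we work on a bounded time interval and pass to subsequences.

\emph{Reservoirs.} On compact subsets of $0<|x|<1/2$, $u$ is bounded in $H^1$ and $\psi_0^2u_t$ is bounded in $H^{-1}$. By the Arzel\`a-Ascoli theorem $u$ converges uniformly there. The limit has modulus one, and we write it as $e^{i\varphi}$.

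In the whole box $\rho$ is bounded in $L^2$, and $|j|\le|\psi|\,\psi_0|u_x|$ is bounded in $L^{4/3}$. Their weak limits are $\rho=-\varphi_t$, by Eq.~\eqref{u}, and $j=\varphi_x$. The function $Q=\int_x^{1/2}\rho\,dx'$ obeys $Q_t=j$, so it converges uniformly in the whole box. Its limit is continuous, vanishes at both walls, and satisfies
\begin{equation}
Q_t=\varphi_x,\qquad Q_x=\varphi_t\qquad(x\ne0).
\label{wave}
\end{equation}
Moreover $z/\epsilon\to Z=2Q(0,t)$. We write $u_\pm=e^{i\varphi(0^\pm,t)}$ and $\theta=\varphi(0^-,t)-\varphi(0^+,t)$.

\emph{Link.} Let $[-d_0,d_0]$ be the part of $[-d,d]$ where $\psi_0^2\le\epsilon^{2/3}$. Since $d=o(\epsilon^{2/3})$,
\[
\frac1{\beta_\epsilon}\equiv\int_{-d_0}^{d_0}\frac{dx}{\psi_0^2}\to\frac1\beta,
\qquad\int_{-d_0}^{d_0}\psi_0^4\,dx=o(\epsilon^2),
\]
and $\int_{d_0}^x\psi_0^{-2}\to x$ for $0<x<1/2$. The inequality $|u(x)-u(x')|^2\le2H|\int_x^{x'}\psi_0^{-2}|$ shows that $u$ is bounded in this core and that $u(\pm d_0,t)\to u_\pm$ uniformly.

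Parametrize the core by $s\in[0,1]$, with $ds=\beta_\epsilon dx/\psi_0^2$. Then $\beta_\epsilon\int|u_s|^2ds\le2H$. For a test function $\eta(s,t)$, Eq.~\eqref{u} gives
\[
\beta_\epsilon\iint u_s\eta_s\,ds\,dt=-\frac2\epsilon\iint\psi_0^2u\,(i\eta_t+\rho\eta)\,dx\,dt ,
\]
which tends to zero by the Cauchy-Schwarz inequality. The weak limit of $u_s$ is therefore independent of $s$, and equals $u_+-u_-$. Now split the current as
\begin{align*}
j&=\beta_\epsilon\im\left(\bar u|_{s=1}\,u_s\right)+r,\\
r&=\beta_\epsilon\im\left[(\bar u-\bar u|_{s=1})\,u_s\right].
\end{align*}
As distributions in $(s,t)$, $j=Q_t$ tends to $\dot Z/2$ and the first term tends to $-\beta\sin\theta$. So the limit of $r$ is independent of $s$. Hardy's inequality gives $\int_0^1|r|\,ds/(1-s)\le4H$. Since $1/(1-s)$ is not integrable, that limit must vanish. Hence $\dot Z=-2\beta\sin\theta$.

Finally, Eq.~\eqref{wave} and the wall conditions give, for $x>0$,
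\begin{align*}
\varphi(-x,t)-\varphi(x,t)&=F(t-x)+F(t+x-1),\\
Q(-x,t)+Q(x,t)&=F(t-x)-F(t+x-1).
\end{align*}
With the initial data this is Eq.~\eqref{delay}. Its solution is unique, so $z/\epsilon$ converges without passing to a subsequence.

\section{\label{app:lax}Conserved spectrum and winding}
\emph{Lax matrix.} Let $\sigma_1,\sigma_3$ be the real Pauli matrices and $J=\sigma_1\sigma_3$ the rotation by $\pi/2$. We use the standard sine-Gordon spectral and B\"acklund matrices
\[
A(t)=\kappa\sigma_3+\dot F(t)J,\qquad B(t)=\kappa+\beta e^{\theta J}\sigma_3 .
\]
From $J\sigma_3=-\sigma_3J=\sigma_1$ we find
\[
A(t-1)B-BA(t)=\dot B-\kappa(\dot Z+2\beta\sin\theta)J=\dot B .
\]
Let $G(t,s)$ be the propagator of $\dot\Psi=A\Psi$. It has unit determinant and $\|G(t,s)\|\le e^{|\re\kappa||t-s|}$. The matrix $M(t)=G(t,t-1)B(t)$ obeys $\dot M=[A,M]$, so its eigenvalues are conserved. It is entire in $\kappa$ and bounded on compact sets uniformly in $t$. By Cauchy's estimates the same holds for $\partial_\kappa M$.

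Put $\lambda=q^2-\kappa^2$ and $S=\sin\sqrt\lambda/\sqrt\lambda$. Then $G(0,-1)=\cos\sqrt\lambda+S(\kappa\sigma_3+qJ)$. This gives $\operatorname{tr}M=2\kappa D$ and $\det M=\kappa^2-\beta^2$, hence Eq.~\eqref{R}. Writing $M=\kappa D+m_0J+m_1\sigma_1+m_3\sigma_3$, we have
\begin{equation}
R=m_1^2+m_3^2-m_0^2,\quad m_0|_{t=0}=\kappa S\,(q-\beta\sin\theta_0).
\label{m}
\end{equation}

A solution $\Psi$ that starts as an eigenvector of $M$ remains one, and therefore
\begin{equation}
B(t)\Psi(t)=\Lambda\Psi(t-1).
\label{shift}
\end{equation}
On compact sets where $R\ne0$, the spectral projector $\Pi$ and its derivative $\partial_\kappa\Pi$ are bounded uniformly in $t$. Differentiating $\Psi=\Pi\Psi$ gives
\begin{equation}
|\det(\Psi,\partial_\kappa\Psi)|\le\|\partial_\kappa\Pi\|\,\|\Psi\|^2\le C\|\Psi\|^2 .
\label{proj}
\end{equation}

\emph{Winding.} For real $\kappa\ge0$, the polar angle of a real solution obeys
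\begin{equation}
\dot\chi_\kappa=\dot F-\kappa\sin2\chi_\kappa .
\label{angle}
\end{equation}
Solutions cannot cross and the equation is $\pi$-periodic, so the increments of any two of them differ by less than $\pi$. We take $\chi_\kappa(0)=0$, so that $\chi_0=F(t)-F(0)$. We need three facts.

(a) For large $\kappa$, $\chi_\kappa$ is bounded. To cross $[\pi/8,3\pi/8]$ upward, or its mirror image downward, in a time $T$ requires
\[
\frac\pi4+\frac{\kappa T}{\sqrt2}\le\int|\dot F|\,dt\le\sqrt{ET(T+1)} .
\]
For large $\kappa$ this fails for every $T$.

(b) If $R>0$ on $[\kappa,\kappa']$, then $\chi_\kappa-\chi_{\kappa'}$ is bounded. Indeed, by Eq.~\eqref{proj} the angle of a real eigenvector has a $\kappa$ derivative bounded uniformly in $t$.

(c) For $\kappa<\kappa'$ and any $T>0$,
\[
\limsup_{t\to\infty}\frac{|\chi_\kappa-\chi_{\kappa'}|}t\le\frac\pi T+(\kappa'-\kappa)e^{2\kappa T}.
\]
To see this, split time into blocks of length $T$. On each block align the initial angles, at a cost below $\pi$, and apply Gronwall's inequality. Short intervals of $\kappa$ thus contribute arbitrarily little to the winding rate.

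By (a) and (b), $F$ is bounded if $R>0$ on $[0,\infty)$.

\emph{Lyapunov exponent.} For $\re\kappa>0$ and $R\ne0$, define $h_t=t^{-1}\ln(\|\Psi(t)\|/\|\Psi(0)\|)$ for each of the two eigenvectors. Then $|h_t|\le\re\kappa$. For a locally holomorphic choice of $\Psi$, the Laplacian in the $\kappa$ plane is
\[
\nabla^2\ln\|\Psi\|=2|\det(\Psi,\partial_\kappa\Psi)|^2/\|\Psi\|^4 .
\]
By Eq.~\eqref{proj}, $\nabla^2h_t=O(1/t)$. The family $h_t$ is therefore locally precompact in $C^1$, and each limit $h$ as $t\to\infty$ is harmonic.

The Wronskian $\det(\Psi_+,\Psi_-)$ is constant, and $\|\Psi_+\|\|\Psi_-\|/|\det(\Psi_+,\Psi_-)|=\|\Pi\|$ lies between $1$ and a constant. So the two branches of $h$ are opposite. Since $B$ is normal with eigenvalues $\kappa\pm\beta$, Eq.~\eqref{shift} gives
\begin{equation}
\ln\frac{|\Lambda|}{|\kappa+\beta|}\le h\le\ln\frac{|\Lambda|}{|\kappa-\beta|},\qquad|h|\le\re\kappa .
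\label{hb}
\end{equation}
If $h$ and $\tilde h$ are two limits, $|h-\tilde h|$ is single valued, subharmonic and bounded, so the zeros of $R$ are removable. By Eq.~\eqref{hb} it tends to zero on the imaginary axis and at infinity. It therefore vanishes, and $h_t$ converges.

\emph{Bands.} Consider a real interval where $R<0$. The two eigenvectors are complex conjugates, so $h=0$ there. By Eq.~\eqref{m}, $m_0^2-m_1^2\ge-R$, so $m_0$ has a fixed sign. Choose the branch
\begin{equation}
\Lambda=\kappa D+i\sgn(m_0)\sqrt{-R}.
\label{branch}
\end{equation}
The ratio
\[
\zeta=\frac{\Psi_2}{\Psi_1}=\frac{m_3-i\sgn(m_0)\sqrt{-R}}{m_0-m_1}
\]
has $\im\zeta<0$. It is bounded uniformly in $t$ in a complex neighborhood of any compact subinterval.

Let $\alpha=\arg\Psi_1$. The real solution $\re\Psi$ is the image of $|\Psi_1|(\cos\alpha,\sin\alpha)$ under a triangular matrix with positive diagonal $(1,-\im\zeta)$. Such a matrix never reverses a vector, so $\alpha-\chi_\kappa$ is bounded. The holomorphic function $t^{-1}\ln[\Psi_1(t)/\Psi_1(0)]$ has real part $h_t+O(1/t)$. The Cauchy-Riemann equations then give $t^{-1}\partial_\kappa\alpha\to-\partial_yh$, where $y=\im\kappa$.

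The function $R$ has finitely many positive zeros, because $R\to+\infty$. We use (a) at large $\kappa$, (b) between bands, and (c) on shrinking neighborhoods of these zeros. It follows that $F(t)/t$ converges, with
\begin{equation}
\bar Z=\int_{\kappa>0,\ R<0}\partial_yh\;d\kappa .
\label{flux}
\end{equation}
The integral is taken on the branch \eqref{branch} and is improper at the band edges. In particular, $\bar Z=0$ if $R\ge0$ on $[0,\infty)$.

\section{\label{app:band}Opening of the first band}
For real $\kappa$, $R\le0$ means that $|D|<1$ and $q^2\ge\lambda+\beta^2/(1-D^2)$. Conversely, any such $\lambda$ gives a real $\kappa=\sqrt{q^2-\lambda}\ge\beta$. Thus $\min R$ is positive, zero or negative when $q^2$ is below, at or above the minimum in Eq.~\eqref{qc}. With Appendix~\ref{app:lax} this proves (i).

Since $R$ is even in $\theta_0$, Eq.~\eqref{m} gives $R\ge0$ at $q=\beta|\sin\theta_0|$. Hence $q_c\ge\beta|\sin\theta_0|$.

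The sign of Eq.~\eqref{flux} is not automatic, because $h$ also has complex branch points. We now find a domain around the first band that contains none.

\emph{The function $D$.} The $\lambda_n$ are the eigenvalues of $-v''=\lambda v$ with $v'(0)=\beta\cos\theta_0\,v(0)$ and $v(1)=0$. They are real and simple and interlace with the Dirichlet eigenvalues. Also $D>0$ for $\lambda\le-\beta^2$. Hence
\begin{equation}
-\beta^2<\lambda_1<\pi^2<\lambda_2<4\pi^2<\cdots .
\label{interlace}
\end{equation}
Let $D_n$ be the extremum of $D$ between $\lambda_n$ and $\lambda_{n+1}$. Then $D_1\le D(\pi^2)=-1$.

We use the comb representation of real entire functions of order less than one with only real zeros~\cite{Eremenko}. It states that $\ln D$ maps the lower half-plane conformally onto the upper half-plane minus the rays $\{s+in\pi:s\le\ln|D_n|\}$, $n\ge1$. Restricting to $0<\arg D<\pi$ and reflecting, we obtain an inverse function $\lambda=\ell(w)$ of $w=D(\lambda)$ on $\mathbb C\setminus(-\infty,D_1]$, with $\im\ell<0$ for $\im w>0$. Its range $\mathcal C$ contains $(-\infty,\lambda_1]$. It is bounded by a curve $\Gamma$ that meets the real axis once, and $D<-1$ on the nonreal part of $\Gamma$. In $\mathcal C$, $\lambda\to\infty$ if and only if $D\to\infty$.

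\emph{Zeros of $R$.} For $\lambda\in\mathcal C$ write $R=(w^2-1)f(w)$, where
\begin{align*}
f(w)&=q^2-\ell(w)-\frac{\beta^2}{1-w^2}=g(w)-\frac{\beta^2/2}{1-w},\\
g(w)&=q^2-\ell(w)-\frac{\beta^2/2}{1+w}.
\end{align*}
The function $g$ maps the upper half-plane to itself and is real analytic on $(-1,\infty)$. Its Herglotz representation gives
\[
K(w,w')\equiv\frac{g(w)-\overline{g(w')}}{w-\bar w'}
=\nu_0+\int\frac{d\nu(s)}{(s-w)(s-\bar w')},
\]
with $\nu_0\ge0$ and a positive measure $\nu$ on $(-\infty,-1]$. Thus $g''\le0$ and $f''<0$ on $(-1,1)$, and $f\to-\infty$ at both ends.

It follows that $f$ has a unique maximum there. It exceeds $f(0)=q^2-q_1^2$, because $f'(0)=-\ell'(0)>0$. Values $\lambda>\lambda_1$ give more than $q_1^2$ in Eq.~\eqref{qc}. Hence $\max f=q^2-q_c^2$ and $q_c<q_1$.

Let $q_c<q\le q_1$. Then $f$ has two simple zeros $w_-<w_+$ in $(-1,1)$, with $f'(w_+)<0$. Suppose it also had a nonreal zero $w$. We would get
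\begin{gather*}
K(w,w)=\frac{\beta^2/2}{|1-w|^2},\qquad K(w_+,w_+)<\frac{\beta^2/2}{(1-w_+)^2},\\
K(w,w_+)=\frac{\beta^2/2}{(1-w)(1-w_+)},
\end{gather*}
which contradicts the Cauchy-Schwarz inequality for $K$.

Consider the simply connected domain
\[
\Omega=\{\kappa:\ \re\kappa>0,\ q^2-\kappa^2\in\mathcal C\}.
\]
At its points with $w$ real and $|w|\ge1$, $\kappa$ is real and $R\ge\beta^2$. So the only zeros of $R$ in $\Omega$ are the ends of one band $I=[\kappa_-,\kappa_+]$. There is no other positive band, since $R\le0$ implies $\lambda\le q^2-\beta^2\le\lambda_1$. On $I$ we have $S>0$ and $q>\beta|\sin\theta_0|$, so $m_0>0$.

\emph{Positivity.} On $\Omega\setminus I$ take $\Lambda=\kappa D+\sqrt R$, with $\sqrt R>0$ for $\kappa>\kappa_+$. On the upper side of $I$ this is the branch \eqref{branch}. For large $\kappa\in\Omega$ we have $\Lambda\simeq2\kappa D$, so $|\Lambda|>|\kappa+\beta|$.

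This inequality persists along both nonreal halves of $\Gamma$. Indeed, $\kappa D=\frac12[\Lambda+(\kappa^2-\beta^2)/\Lambda]$. This expression maps the circle $|\Lambda|=|\kappa+\beta|$ onto an ellipse centered at zero and passing through $\pm\kappa$. For real $D<-1$ the point $\kappa D$ lies outside that ellipse, so $|\Lambda|$ cannot reach $|\kappa+\beta|$.

By Eq.~\eqref{hb}, $h>0$ on these two curves and near infinity, while $h\to0$ on the imaginary axis and on $I$. It is bounded near the finitely many remaining boundary points. The minimum principle gives $h>0$ in $\Omega\setminus I$, and Hopf's lemma gives $\partial_yh>0$ on the upper side of $I$. Equation~\eqref{flux} now yields $\bar Z>0$ for $q_c<q\le q_1$. Appendix~\ref{app:steps} gives $\bar Z\ge\pi/2$ for $q\ge q_1$, which completes (ii).

\emph{Onset.} As $q\downarrow q_c$ the band shrinks to an interior point of $\Omega$. Because $f''<0$, its length $|I|$ is of order $(q^2-q_c^2)^{1/2}$. On a fixed small circle around that point, $h$ is bounded above by Eq.~\eqref{hb}. It is bounded below by a positive constant, by Harnack's inequality and Eq.~\eqref{hb} at a fixed large real $\kappa$. Inside the circle $h$ therefore lies between two multiples of the harmonic function equal to $1$ on the circle and $0$ on $I$. The same holds for their normal derivatives on $I$. That function has flux $2\pi/[\ln(1/|I|)+O(1)]$, and Eq.~\eqref{flux} gives (iii).

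\section{\label{app:steps}Phase advance per round trip}
Let $\Theta(t)=\theta(t+1)-\theta(t)$ for $t\ge0$. Equation~\eqref{delay} gives $\Theta=Z(t+1)+Z(t)$, and so
\[
\dot\Theta=-4\beta\sin(\theta+\Theta/2)\cos(\Theta/2).
\]
Odd multiples of $\pi$ are constant solutions of this equation, and other solutions cannot reach them.

For $0<t<1$ we have $\dot\theta=2q-2\beta\sin\theta$. Hence $\Theta(0)$ increases continuously and strictly with $q$, and $|\Theta(0)|<\pi$ at $q=0$. By Eq.~\eqref{angle}, $\theta/2$ is the polar angle of $e^{t(\beta\sigma_3+qJ)}v$ with $v=(\cos\frac{\theta_0}2,\sin\frac{\theta_0}2)$. So $\cos[\Theta(0)/2]$ is a positive multiple of
\[
v\cdot e^{\beta\sigma_3+qJ}v=D(q^2-\beta^2).
\]
Thus $\Theta(0)=(2n-1)\pi$ exactly at $q=q_n$.

At that value $\Theta$ is constant, $Z(t+2)=Z(t)$ and $\bar Z=(n-\frac12)\pi$. For $q_n<q<q_{n+1}$ we have $|\Theta(t)-2n\pi|<\pi$ at all times, so $|\bar Z-n\pi|\le\pi/2$. The same holds with $n=0$ for $q<q_1$. For $q\ge\beta$, Eq.~\eqref{interlace} gives $|\sqrt{q^2-\beta^2}-n\pi|\le\pi$ in each case. This proves (iv).

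\section{\label{app:asym}Limits of the threshold}
Put $b=\beta\cos\theta_0$. By Appendix~\ref{app:band},
\[
q_c^2=\min_{0<p<\pi}\left[\ell(\cos p)+\frac{\beta^2}{\sin^2p}\right],
\]
with a unique nondegenerate minimum. In this range $\ell<\pi^2$ and $D'<0$, so $\partial_b\ell=-S/D'>0$. Hence $q_c$ increases strictly with $\cos\theta_0$.

For small $b$ and $p^2$, solving $D(\ell)=\cos p$ gives
\[
\ell=p^2+2b-\frac{b^2}3+\frac{2b^3-b^2p^2}{45},
\]
up to fourth order in $(b,p^2)$. Also $\sin^{-2}p=p^{-2}+\frac13+\frac{p^2}{15}+O(p^4)$. For $\beta\ll1$ the minimum is at $p^2=\beta+O(\beta^3)$, which gives Eq.~\eqref{small}.

For $b\to+\infty$ we use $\beta^2+\ell(1)\le q_c^2<\beta^2+\lambda_1$. Both $\ell(1)$ and $\lambda_1$ tend to $\pi^2$. For $b\to-\infty$ we use $\beta^2-b^2\le q_c^2<\beta^2+\lambda_1$. Here $\lambda_1=-a^2$ with $a\coth a=|b|$, so $\lambda_1+b^2\to0$.

At $\theta_0=\pi$ and $q=0$, Eq.~\eqref{R} becomes $R=(\kappa\sinh\kappa-\beta\cosh\kappa)^2$. Thus $q_c=0$, and the minimum is at $\lambda=-\kappa_*^2$. There $D'=-\beta S/(2\kappa_*^2)$, so $\partial_bq_c^2=2\kappa_*^2/\beta$. Since $b+\beta\simeq\beta(\theta_0-\pi)^2/2$, we obtain $q_c^2\simeq\kappa_*^2(\theta_0-\pi)^2$.

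\end{document}
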